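\documentclass[pre,aps,10pt,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title{Anomalous corrections to GOE fluctuations in KPZ growth on
one-dimensional rough substrates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kardar-Parisi-Zhang (KPZ) interfaces with Gaussian orthogonal ensemble (GOE)
fluctuations are commonly assumed to approach their limit with a correction
$t^{-1/3}$ in the mean and $t^{-2/3}$ in the higher cumulants. We prove that
this rule does not extend to the whole GOE subclass, and we find what replaces
it. We consider polynuclear growth on a random substrate with stationary
increments and roughness exponent $0<H<1/2$. The height distribution converges
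to GOE, but the cumulants of order $n\ge2$ have corrections
$t^{-(2-4H)/3}$, with explicit amplitudes that depend on the substrate only
through its height-difference correlation function. The mean has a shift
$t^{-1/3}$ for $H<1/4$, a shift $t^{-1/3}\ln t$ with an exactly computed
coefficient for $H=1/4$, and a shift $t^{-(2-4H)/3}$ for $H>1/4$. The substrate
need not be Gaussian or mixing.
\end{abstract}
\pacs{68.35.Fx, 81.15.Aa, 05.40.-a, 02.50.Ey}

\maketitle

Exact solutions and experiments have shown that universality in
one-dimensional growth reaches well beyond scaling exponents. The central
example is the class of the Kardar-Parisi-Zhang (KPZ) equation~\cite{KPZ},
$\partial_th=\nu\nabla^2h+\frac{\lambda}{2}(\nabla h)^2+\text{noise}$, in which
the height at long times behaves as
\begin{equation}
 h\simeq v_\infty t+\mathrm{sign}(\lambda)\,(\Gamma t)^{1/3}\chi .
 \label{ansatz}
\end{equation}
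On a flat substrate, $\chi$ has the Tracy-Widom distribution of the Gaussian
orthogonal ensemble (GOE). This was first obtained for the polynuclear growth
(PNG) model~\cite{BR,PS} and later observed in turbulent liquid
crystals~\cite{TSSS}.

Any comparison of Eq.~(\ref{ansatz}) with data requires its finite-time
corrections. For several solvable models, Ferrari and Frings~\cite{FF} showed
that the correction of relative order $t^{-1/3}$ is a non-universal shift, and
that the next one is $O(t^{-2/3})$. Oliveira, Ferreira and Alves~\cite{OFA}
found the same behavior in simulations of restricted solid-on-solid (RSOS)
growth, ballistic deposition (BD) and the KPZ equation on flat substrates. They
proposed it as a general scenario: a correction to the mean decays as
$t^{-1/3}$, and the higher cumulants converge at least as fast as $t^{-2/3}$.
A more detailed numerical analysis appeared in Ref.~\cite{AOF}. For PNG on a
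perfectly flat substrate, the expansion has since been carried further in the
equivalent language of random involutions~\cite{FM,Born}.

The GOE limit itself does not need a perfectly flat substrate. Quastel and
Remenik~\cite{QR} studied its domain of attraction, and Chhita, Ferrari and
Spohn~\cite{CFS} proved, for the single-step model, that it holds for
homogeneous random substrates whose fluctuations are smaller than Brownian
ones. These are limit theorems without rates. As far as we know, the
corrections on substrates of unbounded width have not been determined.

In the present work we obtain them rigorously for PNG, for every roughness
exponent $0<H<1/2$ and for cumulants of all orders. We start from the
determinantal formula of Matetski, Quastel and Remenik~\cite{MQR}, in which the
substrate acts as an absorbing wall for a random walk. Replacing a rough wall
by a shifted flat one by means of a stationary corrector is an idea from the
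theory of wall laws in fluids~\cite{BGV}. Our main step is a wall law that is
accurate to second order for a self-affine wall and uses only the stationarity
of its increments. No simulations are involved.

In the PNG model the height $h(t,x)$ is an integer. Islands spread laterally at
unit speed and merge on contact, and islands of unit height nucleate at rate $2$
per unit length. Equivalently,
\begin{equation}
 h(t,0)=\max_{|x|\le t}\,[\,b(x)+\mathcal L(x)\,],
 \label{lpp}
\end{equation}
where $b=h(0,\cdot)$ is the substrate and $\mathcal L(x)$ is the largest number
of nucleations on a path of speed at most one from position $x$ at time $0$ to
position $0$ at time $t$. We take $b:\mathbb R\to\mathbb Z$ to be a random upper
semicontinuous step function, independent of the nucleations, with $b(0)=0$ and
stationary increments. We assume that there are $0<H<1/2$, $\sigma\ge0$ and
$0<\theta_0\le2H$ such that, for every $p\ge1$,
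\begin{gather}
 \av{\sup_{|x|\le1}|b(x)|^p}<\infty,\qquad
 \av{|b(x)|^p}\le C_p(1+|x|)^{pH},\label{H1}\\
 \av{b(x)^2}=\sigma^2|x|^{2H}+O\big((1+|x|)^{2H-\theta_0}\big).\label{H2}
\end{gather}
An example is the upper semicontinuous version of
$\lfloor\sigma B(\lfloor x+U_1\rfloor)+U_2\rfloor$, where $B$ is a fractional
Brownian motion of exponent $H$ and $U_1,U_2$ are independent uniform variables
on $[0,1)$. The flat substrate is included, with $\sigma=0$ and any $H$.

The film thickness $h(t,x)-h(0,x)$ has the same law at every $x$. For this model
$v_\infty=2$ and $\Gamma=1$, so the variable to be compared with $\chi$ is
$q=[h(t,0)-2t]/t^{1/3}$. The distribution function of $\chi$ is~\cite{FS}
\begin{equation}
 F(s)=F_{\rm GOE}(2^{2/3}s)=\det(I-K)_{L^2(s,\infty)},\qquad
 K(\xi,\xi')=2^{-1/3}\Ai\big(2^{-1/3}(\xi+\xi')\big).
\end{equation}

The amplitudes of the corrections are built from the functions
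\begin{gather}
 \gamma_\xi(y)=\int\frac{d\lambda}{2\pi i}\,
 e^{\lambda^{3/2}/3-\xi\sqrt\lambda+y\lambda}
 =-2\partial_\xi\big[e^{2y^3/3+\xi y}\Ai(\xi+y^2)\big],\label{gamma}\\
 \mu_H(\ell)=\frac1{4\sqrt\pi}\int_0^\infty r^{2H-3/2}(e^{-r/\ell}-e^{-r})\,dr
 =\frac{\Gamma(2H-\frac12)}{4\sqrt\pi}\big(\ell^{2H-1/2}-1\big).\label{mu}
\end{gather}
From now on $\lambda$ is an integration variable running upward along a line
$\mathrm{Re}\,\lambda=\text{const}>0$, and $\Gamma$ is Euler's function. At
$H=1/4$, Eq.~(\ref{mu}) reads $\mu_{1/4}(\ell)=\ln\ell/(4\sqrt\pi)$. Let
$\Pi_y(\xi,\xi')=\gamma_\xi(y)\gamma_{\xi'}(-y)$. These rank-one kernels also
occur in the endpoint distribution of directed polymers~\cite{MFQR}. Define
\begin{gather}
 B_H=-\frac{\partial_\xi+\partial_{\xi'}}2\int|y|^{2H}\Pi_y\,dy
 +\int\frac{d\lambda}{2\pi i}\,\mu_H(1/\lambda)\,
 e^{2\lambda^{3/2}/3-(\xi+\xi')\sqrt\lambda},\label{B}\\
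 Q_H(s)=F(s)\Big\{-\Tr(\varrho B_H)+\frac12\iint C_H(y,y')
 \big[\Tr(\varrho\Pi_y)\Tr(\varrho\Pi_{y'})
 -\Tr(\varrho\Pi_y\varrho\Pi_{y'})\big]dy\,dy'\Big\},\label{Q}
\end{gather}
where the operators act on $L^2(s,\infty)$, $\varrho=(I-K)^{-1}$ and
$C_H(y,y')=\frac12(|y|^{2H}+|y'|^{2H}-|y-y'|^{2H})$. Finally, define $c_n(H)$ by
\begin{equation}
 \sum_{n\ge1}c_n(H)\frac{\theta^n}{n!}
 =-\frac{\theta}{\av{e^{\theta\chi}}}\int e^{\theta s}Q_H(s)\,ds .
 \label{cn}
\end{equation}

\medskip\noindent\textbf{Theorem 1.}
\emph{Assume Eqs.~(\ref{H1}) and (\ref{H2}), and let $\alpha=(2-4H)/3$. There
are constants $c>0$ and $a$, depending on the law of $b$, such that with
$\bar m=[a+\sigma^2\mu_H(t^{2/3})]\,t^{-1/3}$,
\begin{equation}
 \Prob(q\le s)=F(s^*)-\bar mF'(s)+\sigma^2t^{-\alpha}Q_H(s)+O(t^{-\alpha-c})
 \label{dist}
\end{equation}
uniformly in $s$. Here
$s^*=t^{-1/3}(\lfloor2t+st^{1/3}\rfloor+\frac12-2t)$ accounts for the integer
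heights. The cumulants satisfy
\begin{align}
 \av q-\av\chi&=\bar m+\sigma^2c_1(H)\,t^{-\alpha}+O(t^{-\alpha-c}),
 \label{mean}\\
 \av{q^n}_c-\av{\chi^n}_c&=\sigma^2c_n(H)\,t^{-\alpha}+O(t^{-\alpha-c}),
 \qquad n\ge2.\label{cum}
\end{align}}

\noindent\textbf{Theorem 2.}
\emph{For every $0<H<1/2$ there is an $n\ge2$ with $c_n(H)\neq0$. The variance
amplitude $c_2(H)$ tends to $1/2$ as $H\to0$ and has at most finitely many zeros
in $(0,1/2)$. The amplitude
$\tilde c_1(H)=c_1(H)+\Gamma(2H-\frac12)/(4\sqrt\pi)$ has at most finitely many
zeros in $(1/4,1/2)$.}\medskip

The regimes are collected in Table~\ref{tab}. Since $\alpha<2/3$, the
$t^{-2/3}$ rule fails for every $H$ as soon as $\sigma>0$.

\begin{table}[h]
\begin{tabular}{ccccc}
\hline\hline
substrate & & $\av q-\av\chi$ & & $\av{q^n}_c-\av{\chi^n}_c$, $n\ge2$\\
\hline
$0<H<1/4$ & & $\text{const}\times t^{-1/3}$ & &
 $\sigma^2c_n(H)\,t^{-(2-4H)/3}$\\
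$H=1/4$ & & $\sigma^2(6\sqrt\pi)^{-1}\,t^{-1/3}\ln t$ & &
 $\sigma^2c_n(1/4)\,t^{-1/3}$\\
$1/4<H<1/2$ & & $\sigma^2\tilde c_1(H)\,t^{-(2-4H)/3}$ & &
 $\sigma^2c_n(H)\,t^{-(2-4H)/3}$\\
\hline\hline
\end{tabular}
\caption{Leading corrections to the GOE cumulants for $\sigma>0$. Only the
constant in the first row depends on microscopic details of the substrate.}
\label{tab}
\end{table}

We now prove these results. Put
\[
 \delta=t^{-1/3},\quad\eps=\delta^{1-2H},\quad T=1/\delta,\quad
 R=(\ln t)^{2/5},\quad\Lambda=(\ln t)^2 .
\]
Thus $\eps^2=t^{-\alpha}$ and $\delta\le\eps^{1+2H}$. A quantity is
\emph{negligible} if it is smaller than every power of $1/t$. We fix a small
$\eta>0$. Up to Eq.~(\ref{mfinal}), both $A\lesssim A'$ and $A=O(A')$ mean
$|A|\le t^{C\eta}A'$ for large $t$, with $C$ an absolute constant. All errors
will contain a spare negative power of $t$, which absorbs this factor when
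$\eta$ is small. Note that $e^{CR^2}\lesssim1$, while $e^{-cR^3}$ and
$e^{-c\Lambda}$ are negligible. The constant $c>0$ may decrease from line to
line.

\emph{Truncation of the substrate.} By Eq.~(\ref{H1}) and a union bound over
pairs of unit intervals,
\[
 |b(x)-b(x')|\le t^\eta(1+|x-x'|)^H\quad\text{for all }|x|,|x'|\le t,
\]
except on an event of negligible probability. On that event we replace $b$ by
$0$. Otherwise we freeze $b$ at its values at $\pm\Lambda t^{2/3}$ beyond these
two points.

To see that this is harmless, let $\mathcal L_u$ be the longest increasing
subsequence of a random permutation of Poisson size with mean $u^2$. By
Lemma~7.1 of Ref.~\cite{BDJ}, for $u,x\ge1$,
\[
 \Prob(\mathcal L_u\ge2u+xu^{1/3})\le Ce^{-cx},\qquad
 \Prob(\mathcal L_u\le2u-xu^{1/3})\le Ce^{-cx^3},
\]
where the second bound is used only for $x\le u^{1/3}$. We have
$\mathcal L(0)=\mathcal L_t$ in law. For $x\in[j,j+1]$, $\mathcal L(x)$ is at
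most the corresponding count for paths starting from $j+\frac12$ at time
$-\frac12$. This count is an $\mathcal L_u$ with
$u^2=(t+\frac12)^2-(j+\frac12)^2$. Hence, with negligible exceptions,
$\mathcal L(0)\ge2t-Rt^{1/3}$ and
$\mathcal L(x)\le2t-x^2/(2t)+2\Lambda t^{1/3}$ for all $x$. The maximum in
Eq.~(\ref{lpp}) is then attained in $|x|<\Lambda t^{2/3}$ for both substrates.
All moments of $q$ grow at most polynomially in $t$. The truncation therefore
changes the distribution and the moments of $q$ negligibly. The same bounds show
that the regions $q\le-R$ and $q\ge\Lambda$ contribute negligibly to both.

Let $\beta(y)=\delta\,b(y/\delta^2)$ be the rescaled truncated substrate. For
every realization,
\begin{equation}
 |\beta(y)-\beta(y')|\le t^\eta(\delta+\eps|y-y'|^H),\qquad|\beta|<\eps',
 \label{holder}
\end{equation}
with a deterministic $\eps'\in\delta\mathbb Z$, $\eps\le\eps'\lesssim\eps$. Let
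$V(y)=\delta^2\av{b(y/\delta^2)^2}$, computed before truncation. The mean
$\av{b(x)}$ is linear in $x$ and is bounded by $C(1+|x|)^H$, so it vanishes.
Thus, up to negligible terms, for $|y|,|y'|\le\Lambda$,
\begin{equation}
 \av{\beta(y)}=0,\qquad
 \av{\beta(y)\beta(y')}=\tfrac12[V(y)+V(y')-V(y-y')].
 \label{cov}
\end{equation}
Moreover, Eq.~(\ref{H2}) gives
\begin{equation}
 V(y)=\sigma^2\eps^2|y|^{2H}+O\big(\eps^2\delta^{2\theta_0}(1+|y|)^{2H}\big).
 \label{Vasy}
\end{equation}

\emph{The kernel.} Let $N$ be the continuous-time random walk on
$\delta\mathbb Z$ with generator
$Lu(z)=\delta^{-2}[u(z+\delta)-2u(z)+u(z-\delta)]$. We write $\E_{y,z}$ for its
expectation when $N_y=z$, and $\tau$ for the first time $y'\ge y$ at which
$N_{y'}\le\beta(y')$. Let $(u_1,u_2)=\delta\sum_zu_1(z)u_2(z)$. For
$x\in\delta(\mathbb Z-2t)$ and any real $w_0$, define
\begin{equation}
 \varphi(y,x)=\int_{w_0-i\pi/\delta}^{w_0+i\pi/\delta}\frac{dw}{2\pi i}\,
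 e^{\Theta(w)-xw},\qquad
 \Theta(w)=\frac{2(\sinh\delta w-\delta w)}{\delta^3}
 -\frac{2y(\cosh\delta w-1)}{\delta^2},
 \label{phi}
\end{equation}
and let $f_\xi(y,z)=\varphi(y,\xi-z)$. Then $(\partial_y+L)f_\xi=0$, and
$f_\xi(T,z)=0$ for $z<2t\delta+\xi$.

In these variables the one-point formula of Ref.~\cite{MQR} reads as follows.
For a fixed substrate and an integer $r\ge\sup_{|x|\le t}b(x)$,
\begin{equation}
 \Prob(h(t,0)\le r\,|\,b)=\det(I-K_\beta),\qquad
 K_\beta(\xi,\xi')=\big(f_\xi(T,\cdot),\,
 \E_{-T,\cdot}[f_{\xi'}(T,N_T);\tau\le T]\big).
 \label{mqr}
\end{equation}
The determinant is over $\xi\in\delta(\{r+1,r+2,\dots\}-2t)$, with mass $\delta$
at each point. We only need $\xi,\xi'\ge-R-1$.

We use three estimates on $\varphi$, valid for $x\ge-R-3$:
\begin{equation}
 \varphi\lesssim e^{-x}\ \ (|y|\le R),\qquad
 \varphi\lesssim e^{3|y|-x}\ \ (y\le0),\qquad
 |\varphi|\le\delta^{-1}e^{-x-y^3/3}\ \ (R/2\le y\le T).
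 \label{est}
\end{equation}
For the first two, take $w_0=1+\max(y,0)$. On the line $w=w_0+ik$, for $y\le R$,
\[
 \mathrm{Re}\,\Theta=\Theta(w_0)
 -2\delta^{-2}(\delta^{-1}\sinh\delta w_0-y\cosh\delta w_0)(1-\cos\delta k)
 \le\Theta(w_0)-k^2/5 .
\]
Also $\Theta(w_0)-xw_0$ is at most $CR^{3/2}-x$ for $|y|\le R$, and at most
$1+2|y|-x$ for $y\le0$. The Gaussian decay in $k$ shows that the first estimate
also holds for differences in $x$ and derivatives in $y$. It also shows that,
for $|y|\le R$, replacing $\Theta$ by $w^3/3-yw^2$ and extending the line to
infinity costs $O(\delta^2e^{-x})$.

For the third estimate, write $u=y\delta$ and $n=2t+x/\delta$. The generating
function of the Bessel functions gives
\[
 \varphi=\delta^{-1}e^{2tu-n\,\mathrm{artanh}\,u}J_n\big(2t\sqrt{1-u^2}\big).
\]
Now use $|J_n|\le1$, $t(\mathrm{artanh}\,u-u)\ge y^3/3$, $(R+3)/\delta\le t/2$
and $(R+3)y\le y^3/6$.

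Introduce the odd part $\Phi_\xi(y,z)=f_\xi(y,z)-f_\xi(y,-z)$ and its slope
$\psi_\xi(y)=\Phi_\xi(y,\delta)/\delta$. The contour integral gives, for
$|y|\le R$ and $|z|\le\eps'$,
\begin{equation}
 \Phi_\xi(y,z)=z\psi_\xi(y)+O(\eps^3e^{-\xi}),\qquad
 \psi_\xi(y)=\gamma_\xi(-y)+O(\delta^2e^{-\xi}),
 \label{slope}
\end{equation}
where we substituted $\lambda=w^2$. The second relation may be differentiated
twice in $y$. Below we suppress the factors $e^{-\xi}$ and $e^{-\xi'}$ that
accompany such errors.

Both $f_{\xi'}(y,N_y)$ and $f_{\xi'}(y,-N_y)$ are martingales, and the second
vanishes at time $T$ on the event $\tau>T$. Optional stopping therefore gives
\[
 \E_{-T,z}[f_{\xi'}(T,N_T);\tau\le T]=f_{\xi'}(-T,-z)+U(-T,z),\qquad
 U(y,z)=\E_{y,z}[\Phi_{\xi'}(\tau,N_\tau);\tau\le T].
\]
For $\beta=0$ we have $U=0$ on $z>0$. The first term thus gives the flat kernel,
\[
 K_0(\xi,\xi')=\delta\sum_zf_\xi(0,z)f_{\xi'}(0,-z)
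 =\delta^{-1}J_{4t+(\xi+\xi')/\delta}(4t)=K(\xi,\xi')+O(\delta^2),
\]
where the last step is the contour estimate above, with $2\Theta|_{y=0}$ in
place of $\Theta$.

To treat the second term, let $G_\xi(y,z)=\Phi_\xi(-y,z)$, so that
$\partial_yG_\xi=LG_\xi$. Fix a smooth function $\omega(z)$ equal to $0$ for
$z\le1.1$ and to $1$ for $z\ge1.9$. The function
$S_\xi=L(\omega G_\xi)-\omega LG_\xi$ is supported in $1\le z\le2$, and
$S_\xi\lesssim1$ for $|y|\le R$. We have $\omega G_\xi(-T,\cdot)=f_\xi(T,\cdot)$
and $\frac{d}{dy}(\omega G_\xi,U)=-(S_\xi,U)$. Hence the identity
\begin{equation}
 (K_\beta-K_0)(\xi,\xi')=\int_{-T}^T\big(S_\xi(y,\cdot),U(y,\cdot)\big)\,dy
 \label{exact}
\end{equation}
holds exactly. By Eq.~(\ref{est}), the contributions of $|y|>R$ and of
$\tau>R/2$ are negligible. Let $\tilde\psi_{\xi'}$ be $\psi_{\xi'}$ multiplied
by a smooth cutoff equal to $1$ for $y\le R/2$ and to $0$ for $y\ge R-1$. Then
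Eq.~(\ref{slope}) yields
\begin{equation}
 (K_\beta-K_0)(\xi,\xi')=\int_{-R}^R\big(S_\xi(y,\cdot),\,
 \E_{y,\cdot}[\tilde\psi_{\xi'}(\tau)N_\tau]\big)\,dy+O(\eps^3).
 \label{dK}
\end{equation}

\emph{The flat wall.} Let $\tau_0$ be the hitting time of $0$ and set
$P_z[u](y)=\E_{y,z}u(\tau_0)$ for $z\ge0$. These operators form a semigroup in
$z$. By the hitting time theorem, $\tau_0-y$ has density $p_z(r)=(z/r)\pi_r(z)$,
where
\[
 \pi_r(z)=\delta^{-1}\Prob(N_r=z\,|\,N_0=0)
 =\int_{-\pi/\delta}^{\pi/\delta}\frac{dk}{2\pi}\,\cos(kz)\,
 e^{-4r\delta^{-2}\sin^2(k\delta/2)} .
\]
Write $\nabla u(z)=[u(z+\delta)-u(z)]/\delta$, and put $n=p_\delta/\delta$ and
\[
 Du(y)=\int_0^\infty n(r)[u(y)-u(y+r)]\,dr,\qquad\text{so that}\quad
 \nabla P_z=-P_zD .
\]

Since $\pi_r(z)$ decreases in $z\ge0$, we have
$p_{z+\delta}\le(1+\delta/z)p_z$. Together with the semigroup property, this
gives the bounds
\begin{equation}
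 \|\nabla P_z\|\le2/z,\qquad\|\nabla^2P_z\|\le C/z^2
 \label{grad}
\end{equation}
in the supremum norm. For $z\ge\delta$, the Fourier integral gives
$|\pi_r(z)-(4\pi r)^{-1/2}|\le C\min(r^{-1/2},z^2r^{-3/2})$. Consequently
\begin{equation}
 \int_0^\infty|p_z(r)-z\,n_0(r)|\min(r,1)\,dr\le Cz^2,\qquad
 n_0(r)=\frac1{2\sqrt\pi\,r^{3/2}} .
 \label{levy}
\end{equation}
We also use that $\Prob(\tau_0-y>r)\le Cz/\sqrt r$, and that the mean time spent
at $z'>0$ before $\tau_0$ is $\delta\min(z,z')$.

Let $u$ be a bounded function supported in $[-R,R]$. Differentiate
$(\omega G_\xi,P[u])$ and $(\mathbf 1_{z>0}G_\xi,P[u])$ with respect to $y$.
The two pairings agree at $y=\pm T$, so
\begin{equation}
 \int_{-T}^T\big(S_\xi(y,\cdot),P_\cdot[u](y)\big)\,dy
 =\int\psi_\xi(-y)u(y)\,dy .
 \label{pair}
\end{equation}

The linear response to the rough wall is elementary. Suppose that
$u\lesssim A$ on $[y,\infty)$, and that $u(y')-u(y'')\lesssim A\eps^H$ there
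whenever $|y'-y''|\le\eps$. Then, for $z\ge\eps'$ and $j=1,2$,
\begin{equation}
 \E_{y,z}[u(\tau)N_\tau^j]=P_z[u\beta^j](y)+O(A\eps^{j+H}).
 \label{lin}
\end{equation}
Indeed, $\tau$ and $\tau_0$ both lie between the hitting times of $\eps'$ and
$-\eps'$. Hence $|\tau-\tau_0|\le\eps$ except with probability $O(\eps^{1/2})$.
In that case Eq.~(\ref{holder}) gives $N_\tau-\beta(\tau_0)\lesssim\eps^{1+H}$.
Equations (\ref{dK}), (\ref{lin}), (\ref{pair}) and (\ref{slope}) now give, for
every realization,
\begin{equation}
 K_\beta-K_0=\int_{-R}^R\beta(y)\Pi_y\,dy+O(\eps^{1+H}).
 \label{first}
\end{equation}

The average of the main term vanishes, and the error is much larger than
$\eps^2$. The average of $K_\beta-K_0$ is instead determined by the following
wall law, in which $c_0=\min(H,1/3)$.

\medskip\noindent\textbf{Lemma.}
\emph{There is a deterministic number $m=m(t)\lesssim\eps^{1+H}$ with the
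following property. Let $\psi$ be a deterministic $C^2$ function on
$[-R,\infty)$ that vanishes for $y\ge R$, with $\psi,\psi',\psi''\lesssim1$.
Then, for $|y|\le R$ and $1\le z\le2$,
\begin{gather}
 \big\langle\E_{y,z}[\psi(\tau)N_\tau]\big\rangle
 =P_z[m\psi+\mathcal W\psi](y)+O(\eps^{2+c_0}),\label{wall}\\
 \mathcal W\psi(y)=\tfrac12VD\psi+\tfrac12D(V\psi)
 +\tfrac12\int_0^\infty n(r)V(r)\,[\psi(y+r)-e^{-r}\psi(y)]\,dr.\label{W}
\end{gather}}

\emph{Proof.} Let $g(y)=e^{-y}$, and let $\kappa>0$ solve
$2\delta^{-2}(\cosh\kappa\delta-1)=1$. Then $\kappa=1+O(\delta^2)$ and
$P_z[g]=e^{-\kappa z}g$. We use the corrector
\[
 v(y,z)=\E_{y,z}[e^{-\tau}X(N_\tau)],\qquad X(z)=(1-e^{-\kappa z})/\kappa .
\]
It satisfies $v\lesssim\eps e^{-y}$ for $z\ge-\eps'$. For $z\ge\eps'$ we have
$v(y,z)=P_{z-\eps'}[v(\cdot,\eps')](y)$ and, by Eq.~(\ref{lin}),
\begin{equation}
 v(y,z)=P_z[g\beta](y)+O(e^{-y}\eps^{1+H}).
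 \label{vlin}
\end{equation}

We first find $\av v$ from stationarity. Optional stopping of the martingale
$e^{-y-\kappa N_y}$ gives
\begin{equation}
 \E_{y,z}e^{y-\tau}=e^{-\kappa z}+\kappa e^yv(y,z).
 \label{lap}
\end{equation}
The left side is unchanged when the wall and the starting point are translated
together. Its average at the point $(y,z+\beta(y))$ is therefore independent of
$y$ for $-R\le y\le\Lambda/2$, up to a negligible error from the truncation.

Let $z_*=\eps^{2/3}$ and $z_*\le z\le1$. We expand the right side of
Eq.~(\ref{lap}) at this point. Its first term has average
$e^{-\kappa z}[1+V(y)/2]+O(\eps^3)$. For the second, Eqs.~(\ref{grad}) and
(\ref{vlin}) give $\nabla^2v\lesssim e^{-y}\eps/z^2$ and
$\nabla(v-P_z[g\beta])\lesssim e^{-y}\eps^{1+H}/z$ at heights above $z/2$. Hence
\[
 v(y,z+\beta(y))=v(y,z)+\beta(y)\nabla P_z[g\beta](y)+O(e^{-y}\eps^{2+c_0}/z).
\]
By Eq.~(\ref{cov}), up to negligible terms,
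\[
 \av{\beta(y)\nabla P_z[g\beta](y)}=\tfrac12\nabla P_z[gV](y)
 +\tfrac12V(y)\nabla P_z[g](y)-\tfrac12\nabla P_z[gV(\cdot-y)](y).
\]
The last term is $e^{-y}$ times a function of $z$ alone. The middle term is
$-\frac12V(y)e^{-y-\kappa z}+O(e^{-y}\eps^2\delta)$, and in Eq.~(\ref{lap}) it
cancels the term $e^{-\kappa z}V(y)/2$ found above. Thus, for some function
$\zeta$,
\begin{equation}
 Z(y,z):=\av{v(y,z)}+\tfrac12\nabla P_z[gV](y)
 =e^{-y}\big[\zeta(z)+O(\eps^{2+c_0}/z)\big].
 \label{Z}
\end{equation}

On the other hand, $Z(y,z')=P_{z'-z}[Z(\cdot,z)](y)$ for $z'\ge z\ge\eps'$, and
times beyond $\Lambda/2$ contribute negligibly when $|y|\le R$. Therefore
\[
 Z(y,z')=e^{-y}\big[e^{-\kappa(z'-z)}\zeta(z)+O(\eps^{2+c_0}/z)\big].
\]
Let $z_1$ be the largest lattice point in $[0,1]$ and define
$m=e^{\kappa z_1}Z(0,z_1)$. Taking $y=0$ and $z'=z_1$ shows that
$\zeta(z)=me^{-\kappa z}+O(\eps^{2+c_0}/z)$. Taking $z=z_1$ covers the heights
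above $1$. We conclude that, for $|y|\le R$ and all $z\ge z_*$,
\begin{equation}
 \av{v(y,z)}=P_z[k](y)+O\big(\eps^{2+c_0}(1+1/z)\big),\qquad
 k=mg+\tfrac12D(gV).
 \label{vmean}
\end{equation}
The bound $m\lesssim\eps^{1+H}$ follows from Eq.~(\ref{vlin}) and $\av\beta=0$.

We next pass to a general $\psi=\rho g$, where $\rho=e^y\psi$ and its first two
derivatives are $\lesssim1$. We have $N_\tau=X(N_\tau)+N_\tau^2/2+O(\eps^3)$ and
$\rho(\tau)=\rho(y)+\int_y^\tau\rho'$. The Markov property and Eq.~(\ref{lin})
then give
\begin{equation}
 \E_{y,z}[\psi(\tau)N_\tau]=\rho(y)v(y,z)
 +\E_{y,z}\!\int_y^\tau(\rho'v)(y',N_{y'})\,dy'
 +\tfrac12P_z[\psi\beta^2](y)+O(\eps^{2+H}).
 \label{ito}
\end{equation}
Let $\mathcal G[u](y,z)=\E_{y,z}\int_y^{\tau_0}u(y',N_{y'})\,dy'$. The same
argument for a flat wall gives
\begin{equation}
 \mathcal G[\rho'P[u]]=P[\rho u]-\rho P[u].
 \label{comm}
\end{equation}

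Extend $\mathcal G[\rho'v]$ to an odd function $O_v$ of $z$. It solves
$(\partial_y+L)O_v=-u_{\rm odd}$, where $u_{\rm odd}$ is the odd extension of
$\rho'v|_{z>0}$. Before time $\tau$, the functions $u_{\rm odd}$ and $\rho'v$
differ only while $-\eps'<N\le0$. The mean time spent there is $O(\eps^2)$. By
Dynkin's formula, the expected integral in Eq.~(\ref{ito}) therefore equals
\[
 \mathcal G[\rho'v](y,z)-\E_{y,z}O_v(\tau,N_\tau)+O(\eps^3).
\]

We need $O_v$ at heights $0<z\le\eps'$. There we can replace $v$ by $P[g\beta]$
in $\mathcal G[\rho'v]$, with an error $O(\eps^{2+H})$. Indeed, above $\eps'$
the two functions differ by $O(\eps^{1+H})$, and the mean of
$\min(\tau_0,R)-y$ is $O(z)$. Below $\eps'$ they differ by $O(\eps)$, and the
mean time spent there is $O(z\eps)$. Equations (\ref{comm}) and (\ref{levy})
then give, for $|z|\le\eps'$,
\[
 O_v(y,z)=-zY(y)+O(\eps^{2+H}),\qquad
 Y(y)=\int_0^\infty n(r)[\rho(y)-\rho(y+r)]\,(g\beta)(y+r)\,dr .
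\]
We have $\int n(r)\min(r,1)\,dr\le C$ and $\rho\in C^2$. By Eq.~(\ref{holder}),
$Y$ thus satisfies the hypotheses of Eq.~(\ref{lin}) with $A=\eps$. Hence
\[
 -\E_{y,z}O_v(\tau,N_\tau)=P_z[\beta Y](y)+O(\eps^{2+H}).
\]

Now average Eq.~(\ref{ito}) over the substrate. We claim that
\[
 \rho\av v+\mathcal G[\rho'\av v]=P[\rho k]+O(\eps^{2+c_0}).
\]
This follows from Eqs.~(\ref{vmean}) and (\ref{comm}). The factor $1/z'$ in the
error at height $z'\ge z_*$ is compensated by the occupation time
$\delta\min(z,z')$. At heights $z'<z_*$ we use $\av v\lesssim\eps$ and
$P_{z'}[k]\lesssim\eps+\eps^2/z'$. These heights contribute
$O(\eps z_*^2+\eps^2z_*)=O(\eps^{7/3})$.

The left side of Eq.~(\ref{wall}) is therefore
$P_z[\rho k+\av{\beta Y}+\psi V/2]+O(\eps^{2+c_0})$. Finally,
Eq.~(\ref{cov}) gives, up to negligible terms,
\[
 2\av{\beta Y}=V(D\psi-\rho Dg)+D(V\psi)-\rho D(gV)
 +\int_0^\infty n(r)V(r)[\psi(y+r)-e^{-r}\psi(y)]\,dr .
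\]
Since $Dg=[1+O(\delta)]g$, we obtain
$\rho k+\av{\beta Y}+\psi V/2=m\psi+\mathcal W\psi+O(\eps^2\delta)$. This proves
the Lemma.\medskip

\emph{The averaged kernel.} Inserting the Lemma into Eq.~(\ref{dK}) and using
Eq.~(\ref{pair}), we find
\[
 \av{K_\beta-K_0}(\xi,\xi')=\int_{-R}^R\psi_\xi(-y)\,
 (m+\mathcal W)\tilde\psi_{\xi'}(y)\,dy+O(\eps^{2+c_0}).
\]
In the term containing $D(V\tilde\psi_{\xi'})$, we move $D$ onto the smooth
factor $\psi_\xi(-y)$ by duality. Every integral against $n(r)$ then contains a
factor $O(\min(r,1))$. By Eqs.~(\ref{levy}), (\ref{slope}) and (\ref{Vasy}), we
may replace $n$ by $n_0$, $\psi_\xi(y)$ by $\gamma_\xi(-y)$, and $V$ by
$\sigma^2\eps^2|y|^{2H}$. The error is $O(\eps^2t^{-c})$. Removing the cutoffs
in $y$ has a negligible effect, by Eq.~(\ref{est}) and its limit as $\delta\to0$.

Because $\int n_0(r)(1-e^{-\lambda r})\,dr=\sqrt\lambda$, the limits of $D$ and
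of its adjoint act on $\gamma_{\xi'}(-y)$ and $\gamma_\xi(y)$ as
$-\partial_{\xi'}$ and $-\partial_\xi$. The convolution theorem applied to
Eq.~(\ref{gamma}) gives
\[
 \int\gamma_\xi(y)\gamma_{\xi'}(-y-r)\,dy
 =\int\frac{d\lambda}{2\pi i}\,
 e^{2\lambda^{3/2}/3-(\xi+\xi')\sqrt\lambda-r\lambda}.
\]
At $r=0$ this equals $\dot K:=-(\partial_\xi+\partial_{\xi'})K$. Integrating
over $r$ with Eq.~(\ref{mu}), we arrive at
\begin{equation}
 \av{K_\beta-K_0}=m\dot K+\sigma^2\eps^2B_H+O(\eps^2t^{-c}).
 \label{second}
\end{equation}

\emph{The determinant.} For $\xi,\xi'\ge-R-1$, let $\|A\|_*$ be the supremum of
$|A(\xi,\xi')|/[e_R(\xi)e_R(\xi')]$, where $e_R(\xi)=\min(1,e^{R-\xi})$. All
the kernel estimates above hold in this norm, and $\|K\|_*$ is bounded by a
constant independent of $t$. Write $\mathcal D_s(A)=\det(I-A)_{L^2(s,\infty)}$.
Hadamard's inequality in the Fredholm series gives
\[
 |\mathcal D_s(A)|\le C\exp(CR^2\|A\|_*^2),\qquad s\ge-R-1 .
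\]
By Cauchy's estimates, the first three derivatives of $\mathcal D_s$ are
therefore $\lesssim1$ on balls of fixed radius. The same series shows that they
change by $O(\delta)$ when $s$ changes by $\delta$.

Extend lattice kernels as constants on cells of length $\delta$ centered at the
lattice points. Then Eq.~(\ref{mqr}) becomes
$\Prob(q\le s\,|\,b)=\mathcal D_{s^*}(K_\beta)$. For the flat term, we use
$K_0=K+O(\delta^2)$ at the lattice points and apply the midpoint rule to each
term of the Fredholm series. The first two derivatives of $K$ have norm at most
$CR$, so Hadamard's inequality gives
$\mathcal D_{s^*}(K_0)=F(s^*)+O(\delta^2)$.

Now expand $\mathcal D_{s^*}(K_\beta)$ to second order around $K_0$. The
remainder is $O(\eps^3)$. We average the linear term with Eq.~(\ref{second}),
and the quadratic term with Eqs.~(\ref{first}), (\ref{cov}) and (\ref{Vasy}).
In these two terms, replacing $K_0$ by $K$, step kernels by smooth ones and
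$s^*$ by $s$ costs $O(\delta\eps^{1+H})$. A translation of both arguments of $K$
translates $F$, so $\mathcal D_s'(K)[\dot K]=-F'(s)$. The remaining terms are
$\sigma^2\eps^2$ times
\begin{equation}
 \mathcal D_s'(K)[B_H]
 +\tfrac12\iint C_H(y,y')\,\mathcal D_s''(K)[\Pi_y,\Pi_{y'}]\,dy\,dy'=Q_H(s).
 \label{QD}
\end{equation}
Hence, uniformly for $s\ge-R$,
\begin{equation}
 \Prob(q\le s)=F(s^*)-mF'(s)+\sigma^2\eps^2Q_H(s)+O(\eps^2t^{-c}).
 \label{distm}
\end{equation}

\emph{The shift.} It remains to identify $m$. Let $\ell=t^{2/3}$, and let
$M(\ell)=m/\delta$ be the shift in unscaled units. Take
$\ell\le\ell'\le2\ell$ and a fixed smooth bump $\psi\ge0$ supported in $(1,2)$.
Start the unscaled walk at height $\lfloor3\sqrt\ell/2\rfloor$. We apply the
Lemma, at both scales $\ell$ and $\ell'$, to the mean of
$\psi(\text{hitting time}/\ell)$ times the hitting height.

In unscaled units, the two right sides of Eq.~(\ref{wall}) differ only in $M$
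and in the exponential in Eq.~(\ref{W}). Both of these multiply $P_z[\psi](0)$,
which is bounded away from zero by Donsker's theorem. Since
$\eps^2/\delta=\ell^{2H-1/2}$, we obtain
\begin{align*}
 M(\ell')-M(\ell)&=\frac1{2\delta}\int_0^\infty
 n(r)V(r)\,(e^{-r\ell/\ell'}-e^{-r})\,dr+O(\ell^{2H-1/2-c})\\
 &=\sigma^2[\mu_H(\ell')-\mu_H(\ell)]+O(\ell^{2H-1/2-c}).
\end{align*}
We sum this over dyadic scales. For $H\le1/4$ the errors are summable, so
$M-\sigma^2\mu_H$ converges to a constant $a$, with remainder
$O(\ell^{2H-1/2-c})$. For $H>1/4$ we take $c<2H-\frac12$. The sum is then
dominated by its last term, and the same estimate holds with $a=0$. In all
cases,
\begin{equation}
 m=\bar m+O(\eps^2t^{-c}).
 \label{mfinal}
\end{equation}

\emph{Tails and cumulants.} We need bounds on $Q_H$, and we allow complex $H$
with $\mathrm{Re}\,H>-1/4$. Equations (\ref{gamma}) and (\ref{B}) express
$\Pi_y$, $\dot K$ and $B_H$ as integrals of the rank-one kernels
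$e^{-\xi\sqrt\lambda-\xi'\sqrt{\lambda'}}$. In $\Pi_y$, take the line
$\mathrm{Re}\,\lambda=\max(s,1)$ for the factor $\gamma(|y|)$, and the line one
unit to its right for $\gamma(-|y|)$. Then the trace norms of $e^{|y|}\Pi_y$,
$\dot K$ and $B_H$ on $L^2(s,\infty)$ are at most
\[
 Ce^{C|s|^{3/2}}\quad(s\le1),\qquad Cs^Ce^{-4s^{3/2}/3}\quad(s\ge1),
\]
locally uniformly in $H$.

The square of $K$ on $L^2(s,\infty)$ is unitarily equivalent to the Airy kernel
on $(2^{2/3}s,\infty)$. Bothner~\cite{Bothner} proved that the top eigenvalue of
the Airy kernel on $(-u,\infty)$ satisfies
$1-\lambda_0\sim\sqrt\pi\,2^{9/4}u^{3/4}e^{-2\sqrt2u^{3/2}/3}$ as $u\to\infty$.
Hence $\|\varrho\|\le Ce^{C|s|^{3/2}}$ for $s\le1$. Moreover,
$F(s)\le Ce^{-c|s|^3}$ for $s\le0$~\cite{BBD}. It follows that $Q_H$ and $F'$
are bounded by $Ce^{-c|s|^3}$ for $s\le0$ and by $Ce^{-s^{3/2}}$ for $s\ge0$,
locally uniformly in $H$.

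For $s<-R$, the probability and the three main terms in Eq.~(\ref{dist}) are
therefore negligible. Together with Eqs.~(\ref{distm}) and (\ref{mfinal}), this
proves Eq.~(\ref{dist}).

To obtain moments, integrate Eq.~(\ref{dist}) against $ns^{n-1}$ over
$-R\le s\le\Lambda$. The rest of the line contributes negligibly. The function
$s-s^*$ has zero mean on each cell, so
$\int s^{n-1}[F(s^*)-F(s)]\,ds=O(\delta^2)$. Each cumulant is a polynomial in
finitely many moments. We may linearize it, because $\bar m^2$, $\eps^4$ and
$\delta^2$ are all $O(\eps^2t^{-c})$. The term $-\bar mF'$ is an infinitesimal
translation and changes only the mean. The term $Q_H$ changes the cumulants by
the coefficients in Eq.~(\ref{cn}). This proves Eqs.~(\ref{mean}) and
(\ref{cum}), and completes the proof of Theorem~1.

\emph{Proof of Theorem 2.} By the bounds just obtained, each $c_n(H)$ is
analytic for $\mathrm{Re}\,H>-1/4$. At $H=0$ we have $C_0=1/2$ and
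$\mu_0(1/\lambda)=(1-\sqrt\lambda)/2$. Hence
$B_0=\frac14\ddot K+\frac12\dot K$, where
$\ddot K=(\partial_\xi+\partial_{\xi'})^2K$. Translating $K$ twice gives
$\mathcal D_s'(K)[\ddot K]+\mathcal D_s''(K)[\dot K,\dot K]=F''$. By
Eq.~(\ref{QD}), $Q_0=\frac14F''-\frac12F'$, and so $c_2(0)=1/2$.

Thus $c_2$ is not identically zero, and it has finitely many zeros in
$[0,1/2]$. The function $\tilde c_1$ is meromorphic with a pole at $H=1/4$. It
therefore has finitely many zeros in $(1/4,1/2]$.

Finally, fix $0<H<1/2$ and suppose that $c_n(H)=0$ for all $n\ge2$. By
Eq.~(\ref{cn}) and uniqueness of Laplace transforms, $Q_H=-c_1F'$. We show that
this is impossible by letting $s\to+\infty$.

The trace norm bounds give $Q_H=-\Tr B_H+O(e^{-2s^{3/2}})$, while
$F'(s)\asymp s^{-1/4}e^{-4s^{3/2}/3}$. By Laplace's method, the first term of
Eq.~(\ref{B}) has trace
\[
 2\int|y|^{2H}\big[\Ai'(s+y^2)^2-y^2\Ai(s+y^2)^2\big]dy
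 \asymp s^{(1-H)/2}F'(s).
\]
The second term has trace
\[
 \int\frac{d\lambda}{2\pi i}\,\frac{\mu_H(1/\lambda)}{2\sqrt\lambda}\,
 e^{2\lambda^{3/2}/3-2s\sqrt\lambda}
 =O\big((1+s^{1/2-2H})\ln s\big)\,F'(s),
\]
as one sees on the line through the saddle point $\lambda=s$. Since
$(1-H)/2>\max(0,\frac12-2H)$, the first term dominates, and
$Q_H/F'\to-\infty$. This contradiction proves Theorem~2.\medskip

In conclusion, we have determined the leading corrections to the GOE height
distribution and to all its cumulants, for PNG on self-affine substrates with
$0<H<1/2$. The exponents $1/3$ and $2/3$ observed in Ref.~\cite{OFA} are not
determined by the GOE subclass. Any power-law roughness of the substrate slows
the convergence of the higher cumulants to $t^{-(2-4H)/3}$, with amplitudes
that depend only on $\sigma$ and $H$. The non-universal shift $t^{-1/3}$
dominates the mean only for $H<1/4$. At the threshold the mean thickness is
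\[
 \av{h(t,0)}=2t+\av\chi\,t^{1/3}+\frac{\sigma^2}{6\sqrt\pi}\ln t
 +\text{const}+o(1).
\]
These results are consistent with the simulations of Ref.~\cite{OFA}, which
used perfectly flat substrates. Our proofs rely on the determinantal structure
of PNG and do not cover RSOS, BD or the KPZ equation. We expect
Table~\ref{tab} to hold for those models after rescaling by their non-universal
parameters, but this remains a conjecture.

\end{document}
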